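\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\def\tg{\tilde{g}}
\def\tvol{\mathrm{Vol}}

\begin{document}
\title{A Short Proof of Capacity Bounds for Amplitude-Constrained
Additive White Gaussian Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the $n$-dimensional additive white Gaussian noise (AWGN)
channel with an amplitude constraint satisfies a McKellips-type bound and
refined bounds due to Thangaraj, Kramer, and B\"ocherer. Their proof for
$n\ge2$ works with Bessel-type integrals and power series. The same bounds
are derived here for all $n\ge1$ from one Gaussian integration by parts and
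one conditioning step. The integration by parts also gives a smaller
closed-form bound for $n\ge2$. Two gaps to capacity that were supported by
numerical curves are proved separately: 0.1 bits for the scalar channel at
every signal-to-noise ratio (SNR), and 0.15 bits in two dimensions up to
4.5 dB.
\end{abstract}

\begin{IEEEkeywords}
AWGN channel, amplitude constraint, dual capacity bound, Stein's identity
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
Limiting the input amplitude of an additive white Gaussian noise (AWGN)
channel leads to a capacity for which no general formula is known.
Smith~\cite{Smith} showed that the best scalar input is discrete, and much
of the later work looks for bounds that are easy to evaluate.

McKellips~\cite{McKellips} gave such a bound for the scalar channel.
Thangaraj, Kramer, and B\"ocherer~\cite{TKB} recovered it from the dual
capacity expression, a method also used in~\cite{LMW}. They then refined
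the bound and extended it to $n$ dimensions. The scalar bound was tightened
further in~\cite{RC}, and the vector bound is applied to multi-antenna
channels in~\cite{DGSP}. Other bounds come from sphere packing and intrinsic
volumes~\cite{JA,FFMB}.

The vector bounds of~\cite{TKB} rest on a positivity property and a
monotonicity property of certain Bessel-type integrals.\footnote{References
to parts of~\cite{TKB} follow the arXiv version of November 2015.}
Positivity is proved there by passing to spherical coordinates, expanding
binomially, and establishing a family of truncated moment inequalities
\cite[App.~A]{TKB}. Monotonicity is proved by differentiating a
double-factorial power series and estimating each term \cite[App.~B]{TKB}.
We know of no other proof of these bounds.

We keep the test density and the parameter choices of~\cite{TKB}, but we
treat the integrals as expectations and stay in Cartesian coordinates.
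Positivity then follows from Stein's identity~\cite{Stein}, applied to the
vector from the input ball to the channel output. This is the calculation
that statisticians use to find the degrees of freedom of a
projection~\cite{MW}. Monotonicity, which is a special case of Anderson's
inequality~\cite{Anderson}, reduces by conditioning to a scalar derivative
that already appears in \cite[Sec.~III-B]{TKB}. Both proofs take a few lines
and are given in full. Neither needs the density of the output amplitude or
a distinction between dimensions.

Section~\ref{sec:prelim} collects two standard tools, and
Section~\ref{sec:nD} contains the whole proof of the bounds.
Sections~\ref{sec:1D} and~\ref{sec:2D} specialize them to real and complex
channels. The appendices are not needed for the bounds. They prove the gaps
of 0.1 and 0.15 bits, which \cite{TKB} supports by plotting numerically
evaluated rates. We do not revisit the lower bounds of~\cite{TKB}.

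\section{Preliminaries}
\label{sec:prelim}
We write $\psi$ for the standard Gaussian density, $Q$ for its tail
probability, $H_e$ for the binary entropy function, and $D(p\|q)$ for
informational divergence. All logarithms are natural.

Suppose $f$ is continuous and piecewise smooth with a bounded derivative.
Since $\psi'(z)=-z\psi(z)$, integration by parts gives Stein's identity
\begin{equation}
  \int_{-\infty}^{\infty} z f(z)\,\psi(z)\,dz
  =\int_{-\infty}^{\infty} f'(z)\,\psi(z)\,dz. \label{eq:stein}
\end{equation}

For every density $q$ on the channel output we have
$I(X;Y)=\E{D(p_{Y|X}(\cdot|X)\|q)}-D(p_Y\|q)$. The capacity therefore
satisfies the dual bound~\cite{CK}
\begin{equation}
  C\le\sup_x D\left(p_{Y|X}(\cdot|x)\,\|\,q\right) \label{eq:dual}
\end{equation}
where the supremum is over the admissible inputs.

\section{$n$-Dimensional AWGN Channel}
\label{sec:nD}
Let $n\ge1$ and $A>0$, and consider the channel
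\begin{equation}
  \ul{Y}=\ul{X}+\ul{Z},\qquad \|\ul{X}\|\le A
\end{equation}
where the $n$ entries of $\ul{Z}$ are independent and standard Gaussian.
The SNR is $P=A^2/n$, and Shannon's formula gives
$C\le\frac n2\log(1+P)$. Let $\tvol(A)=\pi^{n/2}A^n/\Gamma(n/2+1)$ be the
volume of the input ball, and define
\begin{align}
  v&=\frac{\tvol(A)}{(2\pi e)^{n/2}}\\
  k&=k_n(A)=\frac{2^{1-n/2}}{\Gamma(n/2)}\int_0^\infty (A+t)^{n-1}e^{-t^2/2}\,dt
   =\sum_{i=0}^{n-1}\binom{n-1}{i}
    \frac{\Gamma\left(\frac{n-i}{2}\right)}{2^{i/2}\,\Gamma\left(\frac n2\right)}A^i.
  \label{eq:k}
\end{align}

For a fixed input $\ul{x}$, put $\ul{Y}=\ul{x}+\ul{Z}$, $R=\|\ul{Y}\|$, and
$W=\max(R-A,0)$. Thus $W$ is the distance from the output to the ball. By
rotational symmetry, the quantities
\begin{equation}
  Q_n(x)=\Pr[R>A],\qquad g_n(x)=\tfrac12\E{W^2},\qquad
  \tg_n(x)=\tfrac n2Q_n(x)-g_n(x)
\end{equation}
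depend only on $x=\|\ul{x}\|$. Written as integrals against the density of
$R$, they are the functions $Q_n(x,A)$, $g_n(x,A)$, and $\tg_n(x,A)$ of
\cite[Sec.~V-A]{TKB}. The upper bounds of that paper can be stated together
as follows.

\begin{theorem}
\label{thm:main}
Let $\beta_0=1-Q_n(A)$ and
$B=\beta_0\log v+(1-\beta_0)\log k+H_e(\beta_0)$. For all $n\ge1$ and $A>0$,
\begin{align}
  C&\le\log(k+v) \label{eq:mck}\\
  C&\le B &&\text{if }\ \beta_0\ge\frac{v}{v+k} \label{eq:ref1}\\
  C&\le B-\tg_n(A) &&\text{if }\ \beta_0\ge\beta_1\triangleq\frac{e^{n/2}v}{e^{n/2}v+k}.
  \label{eq:ref2}
\end{align}
\end{theorem}

In~\cite{TKB}, the bound \eqref{eq:ref1} is the refinement for $n=1$ and
\eqref{eq:ref2} is the refinement for $n\ge2$.

For $0<\beta<1$, we use the test density of~\cite{TKB}:
\begin{equation}
  q(\ul{y})=\begin{cases}
    \dfrac{\beta}{\tvol(A)}, & \|\ul{y}\|\le A\\[2ex]
    \dfrac{1-\beta}{(2\pi)^{n/2}\,k}\,e^{-(\|\ul{y}\|-A)^2/2}, & \|\ul{y}\|>A.
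  \end{cases}
\end{equation}
It integrates to one by \eqref{eq:k}, because the unit sphere has area
$2\pi^{n/2}/\Gamma(n/2)$. The divergence in \eqref{eq:dual} is the mean of
$-\frac n2\log(2\pi e)-\log q(\ul{Y})$. This variable equals $\log\frac v\beta$
if $R\le A$, and $\log\frac{k}{1-\beta}-\frac n2+\frac12W^2$ otherwise. With
$\lambda=\log\frac{\beta k}{(1-\beta)v}$, the divergence is therefore
\begin{align}
  D(\beta,x)&=\log\frac v\beta+\lambda\,Q_n(x)-\tg_n(x) \label{eq:D1}\\
  &=\log\frac v\beta+\left(\lambda-\frac n2\right)Q_n(x)+g_n(x). \label{eq:D2}
\end{align}

\subsection{McKellips-type Bound}
\begin{lemma}
\label{lem:pos}
We have $\tg_n(x)\ge0$ for $0\le x\le A$.
\end{lemma}
\begin{IEEEproof}
Let $F(\ul{y})=\ul{y}-A\ul{y}/\|\ul{y}\|$ outside the ball and
$F(\ul{y})=\ul{0}$ inside. Along every line, $F$ is continuous and piecewise
smooth with a bounded derivative. Its divergence is $n-(n-1)A/\|\ul{y}\|$
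outside the ball and zero inside. For $R>A$ we have $F(\ul{Y})=W\,\ul{Y}/R$ and
\[
  \langle\ul{Z},\ul{Y}/R\rangle=R-\langle\ul{x},\ul{Y}/R\rangle\ge R-A=W.
\]
Hence $W^2\le\langle\ul{Z},F(\ul{Y})\rangle$, and this also holds for
$R\le A$. Applying \eqref{eq:stein} in each coordinate gives
\begin{equation}
  \E{W^2}\le\E{\langle\ul{Z},F(\ul{Y})\rangle}
  =\E{\left(n-\frac{(n-1)A}{R}\right)1\{R>A\}}\le n\,Q_n(x)
  \label{eq:key}
\end{equation}
which is the claim.
\end{IEEEproof}

Now take $\beta=v/(v+k)$, so that $\lambda=0$. By \eqref{eq:D1} and
Lemma~\ref{lem:pos}, we have $D(\beta,x)\le\log(k+v)$ for all $x\le A$. This
proves \eqref{eq:mck}.

\subsection{Refined Bound}
\begin{lemma}
\label{lem:mono}
The functions $Q_n(x)$ and $g_n(x)$ are non-decreasing for $x\ge0$.
\end{lemma}
\begin{IEEEproof}
Take $\ul{x}=[x,0,\ldots,0]$, fix $r\ge0$, and condition on
$Z_2,\ldots,Z_n$. Up to a null set, the event $R>r$ becomes $|x+Z_1|>t$ for
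a number $t\ge0$ that does not depend on $x$. Its probability
$Q(t-x)+Q(t+x)$ has derivative $\psi(t-x)-\psi(t+x)\ge0$ in $x$. After
averaging, we find that $\Pr[R>r]$ is non-decreasing in $x$. The same is then
true of $Q_n(x)=\Pr[R>A]$ and $g_n(x)=\int_A^\infty(r-A)\Pr[R>r]\,dr$.
\end{IEEEproof}

If $\beta\ge v/(v+k)$ then $\lambda\ge0$, so \eqref{eq:D1} and the two lemmas
give
\begin{equation}
  C\le\log\frac v\beta+\lambda\,Q_n(A)
  =\beta_0\log\frac v\beta+(1-\beta_0)\log\frac{k}{1-\beta}. \label{eq:b1}
\end{equation}
If $\beta\ge\beta_1$ then $\lambda\ge n/2$, so \eqref{eq:D2} and
Lemma~\ref{lem:mono} give
\begin{equation}
  C\le D(\beta,A)
  =\beta_0\log\frac v\beta+(1-\beta_0)\log\frac{k}{1-\beta}-\tg_n(A). \label{eq:b2}
\end{equation}
Setting $\beta=\beta_0$ turns \eqref{eq:b1} into \eqref{eq:ref1} and
\eqref{eq:b2} into \eqref{eq:ref2}. This completes the proof of
Theorem~\ref{thm:main}.

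\subsection{Remarks}
The value $\beta_0$ minimizes the right-hand sides of \eqref{eq:b1} and
\eqref{eq:b2} over $0<\beta<1$. In particular, we have
\begin{equation}
  B\le\log(k+v),\qquad B-\tg_n(A)\le D(\beta_1,A) \label{eq:compare}
\end{equation}
so both refinements improve on \eqref{eq:mck}. For $\beta=\beta_1$, the test
density is proportional to $e^{-W^2/2}$. This is the normalized maximum
likelihood density studied in~\cite{Mourtada}.

The term dropped in the last step of \eqref{eq:key} can be put into the test
density instead. Let $T=n$ if $R\le A$ and $T=(n-1)A/R$ otherwise, so that
\eqref{eq:key} gives $\E{W^2+T}\le n$. Regard $W$ and $T$ as functions of the
output and choose $q=(2\pi)^{-n/2}e^{-(W^2+T)/2}/N$, where
\[
  N=v+\frac{2^{1-n/2}}{\Gamma(n/2)}\int_A^\infty
  \left(r\,e^{-A/(2r)}\right)^{n-1}e^{-(r-A)^2/2}\,dr .
\]
The divergence is then $\log N+\frac12\E{W^2+T-n}\le\log N$. Convexity of the
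exponential gives $r\,e^{-A/(2r)}\le r-A+A/\sqrt e$ for $r\ge A$, and by
\eqref{eq:k} we obtain
\begin{equation}
  C\le\log\left(k_n\!\left(A/\sqrt e\right)+v\right). \label{eq:new}
\end{equation}
This is strictly smaller than \eqref{eq:mck} for every $n\ge2$ and $A>0$.

\section{Real AWGN Channel}
\label{sec:1D}
For $n=1$ we have $k=1$, $v=\sqrt{2P/(\pi e)}$, and
$\beta_0=1/2-Q(2\sqrt P)$. Theorem~\ref{thm:main} and Shannon's formula give
McKellips' bound
\begin{equation}
  C\le\min\left\{\log\left(1+\sqrt{\frac{2P}{\pi e}}\right),\
  \frac12\log(1+P)\right\} \label{eq:1D}
\end{equation}
and the refinement
\begin{equation}
  C\le\beta_0\log\sqrt{\frac{2P}{\pi e}}+H_e(\beta_0)
  \qquad\text{if }\ \beta_0\ge\frac{2A}{\sqrt{2\pi e}+2A}. \label{eq:1Dref}
\end{equation}
The condition is the one evaluated in~\cite{TKB} as an SNR below about
6.3 dB. Appendix~\ref{app:1D} proves the following estimate.

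\begin{proposition}
\label{prop:1D}
For every $P>0$, the bound \eqref{eq:1D} exceeds $C$ by less than 0.1 bits.
The same therefore holds for its refinement by \eqref{eq:1Dref}.
\end{proposition}

\section{Complex AWGN Channel}
\label{sec:2D}
For $n=2$ we have $k=1+\sqrt{\pi P}$ and $v=P/e$, and $1-\beta_0$ is the
Marcum Q-function with both arguments equal to $\sqrt{2P}$.
Theorem~\ref{thm:main} gives
\begin{align}
  C&\le\log\left(1+\sqrt{\pi P}+P/e\right)\\
  C&\le(1-\beta_0)\log\left(1+\sqrt{\pi P}\right)+\beta_0\log\frac Pe
     +H_e(\beta_0)-\tg_2(A)
  \qquad\text{if }\ \beta_0\ge\frac{P}{1+\sqrt{\pi P}+P}. \label{eq:2Dref}
\end{align}
The condition is the one evaluated in~\cite{TKB} as an SNR up to 4.45 dB.
The bound \eqref{eq:new} replaces $\sqrt{\pi P}$ by $\sqrt{\pi P/e}$ in the
first line.

Taking $\beta=\beta_1$ in \eqref{eq:b2} and using \eqref{eq:D2}, we also have
for every $P$ that
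\begin{equation}
  C\le\min\left\{\log\left(1+\sqrt{\pi P}+P\right)-1+g_2(A),\
  \log(1+P)\right\}. \label{eq:2D}
\end{equation}
By \eqref{eq:compare}, the first entry is at least as large as the refined
bound \eqref{eq:2Dref}. Appendix~\ref{app:2D} proves the following estimate,
whose range includes 4.5 dB.

\begin{proposition}
\label{prop:2D}
For $0<P\le2.82$, the bound \eqref{eq:2D} exceeds $C$ by less than 0.15 bits.
The same therefore holds for the minimum of $\log(1+P)$ and \eqref{eq:2Dref}
wherever \eqref{eq:2Dref} applies in this range.
\end{proposition}

\appendices

\section{Rates of Equally Spaced Inputs}
\label{app:pam}
As in~\cite{OW}, we bound capacity from below with equally spaced points.
We estimate their rate by wrapping the noise around a circle. Wrapping is
used for this channel, with a different purpose, in~\cite{WBD}. For
$0<\Delta\le4$, define
\[
  s=\frac{\Delta}{\sqrt{2\pi e}},\qquad b=e^{-4\pi^2/\Delta^2}<0.085,\qquad
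  \epsilon(\Delta)=b+3b^2 .
\]

\begin{lemma}
\label{lem:pam}
If $n=1$ and $X$ is uniform on $M\ge2$ points with spacing $\Delta\le4$, then
\begin{equation}
  I(X;Y)\ge\log M+\left(1-\frac1M\right)\left(\log s-\epsilon(\Delta)\right).
\end{equation}
\end{lemma}
\begin{IEEEproof}
After a shift, $X=\Delta U$ with $U$ uniform on $\{0,\ldots,M-1\}$. Write
$Z=\Delta K+V$ with integer $K$ and $0\le V<\Delta$. We have
$h(Z)=h(V)+H(K|V)$ and $h(Y)=h(V)+H(K+U|V)$.

The residue $J=(K+U)\bmod M$ is uniform and independent of $(K,V)$. Given
$J=j$, the sum $K+U$ is the least integer $K_j\ge K$ congruent to $j$ modulo
$M$. Since $K=\min_jK_j$, we have
\[
  H(K+U|V)=\log M+\frac1M\sum_{j=0}^{M-1}H(K_j|V)\ge\log M+\frac1M H(K|V).
\]
Hence $I(X;Y)\ge\log M-(1-1/M)(h(Z)-h(V))$, and it remains to show that
$\log\Delta-h(V)\le\epsilon(\Delta)$.

The density of $V/\Delta$ on $[0,1)$ is $1+f$, with Fourier series
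$f(t)=2\sum_{m\ge1}b^{m^2/2}\cos(2\pi mt)$. From $b<0.085$ we get
$f^2\le4.21\,b<1$ and $\int f^2=2\sum_{m\ge1}b^{m^2}\le2b(1+2b^3)$. Moreover,
$\int f=0$, and $\int f^3\ge0$ because the Fourier coefficients are
non-negative. Using
\[
  (1+f)\log(1+f)=f+\sum_{m\ge2}\frac{(-f)^m}{m(m-1)}
  \le f+\frac{f^2}{2}-\frac{f^3}{6}+\frac{f^4}{3}
\]
we obtain
\[
  \log\Delta-h(V)=\int(1+f)\log(1+f)
  \le\left(\frac12+\frac{4.21\,b}{3}\right)2b(1+2b^3)\le b+3b^2 .
\]
\end{IEEEproof}

Let $I_2(P)$ be the rate of the equiprobable inputs $\pm\sqrt P$.
Lemma~\ref{lem:pam} with $M=2$ gives
\begin{equation}
  2I_2(P)\ge\log\frac{8\sqrt P}{\sqrt{2\pi e}}-\epsilon(2\sqrt P),\qquad P\le4.
  \label{eq:bin}
\end{equation}
The difference $\frac12\log(1+P)-I_2(P)$ is the divergence between the output
and a centered Gaussian variable of variance $1+P$. For $P'<P$, scaling by
$\sqrt{P'/P}$ and adding Gaussian noise of variance $1-P'/P$ maps these two
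distributions to their counterparts for $P'$. By data processing, the
difference is non-decreasing in $P$. Evaluating \eqref{eq:bin} at $P=2$ thus
gives
\begin{equation}
  \tfrac12\log(1+P)-I_2(P)<0.0495,\qquad P\le2. \label{eq:low}
\end{equation}

\section{Proof of Proposition~\ref{prop:1D}}
\label{app:1D}
We need a gap below $0.1\log2>0.0693$. For $P\le2$ this follows from
\eqref{eq:low}. For larger $P$, use $M=\lfloor A\rfloor+1$ points with spacing
$\Delta=2A/(M-1)$. We have $2\le\Delta<4$, and $\Delta<3$ unless $M=2$. Put
$\alpha=1-1/M$. Since $v=(M-1)s$, Lemma~\ref{lem:pam} gives
\[
  \log(1+v)-C\le\log(1-\alpha+\alpha s)-\alpha\log s+\alpha\,\epsilon(\Delta)
  \le\frac{(\log s)^2}{8}+\alpha\,\epsilon(\Delta).
\]
The last step is Hoeffding's lemma~\cite{Hoeffding}: the function
$\log(1-\alpha+\alpha e^u)-\alpha u$ and its first derivative vanish at $u=0$,
and its second derivative is at most $1/4$.

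The term $(\log s)^2/8$ decreases with $\Delta$ on $[2,4]$, while
$\epsilon(\Delta)$ increases. Each term is thus bounded on an interval by its
value at one endpoint. The table lists these values, rounded up, with
$\alpha\le1$ in the first two rows and $\alpha=1/2$ in the third.
\[
\begin{array}{c|ccc}
  \Delta & (\log s)^2/8 & \alpha\,\epsilon(\Delta) & \text{sum}\\ \hline
  {[2,\,2.4)} & 0.0659 & 0.0011 & 0.0670\\
  {[2.4,\,3)} & 0.0370 & 0.0130 & 0.0500\\
  {[3,\,4)}   & 0.0129 & 0.0532 & 0.0661
\end{array}
\]
All three sums are below $0.0693$.

\section{Proof of Proposition~\ref{prop:2D}}
\label{app:2D}
We need a gap below $0.15\log2>0.1039$. The four inputs
$[\pm\sqrt P,\pm\sqrt P]$ show that $C\ge2I_2(P)$, so \eqref{eq:low} settles
the range $P\le2$.

For $2\le P\le2.82$, we first estimate $g_2(A)$. Let $I_0$ be the modified
Bessel function of order zero and put $c(z)=\sqrt{2\pi z}\,e^{-z}I_0(z)$. By
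Bessel's equation, $u(z)=\sqrt z\,I_0(z)$ satisfies $u''=(1-1/(4z^2))u<u$, so
$e^z(u'-u)$ is decreasing. We have $u'(1)-u(1)=I_0'(1)-I_0(1)/2<0$, since
$I_0'(1)<0.57$ and $I_0(1)>1.26$. Hence $u'<u$, and $c(z)$ decreases, for
$z\ge1$.

For $x=A$, the amplitude $R$ has the Rice density $re^{-(r^2+A^2)/2}I_0(Ar)$.
At $r=A+t$ this equals $c(A(A+t))\sqrt{1+t/A}\;\psi(t)$. The function
$2t^2\psi(t)$ is a density on $t>0$ with mean $4/\sqrt{2\pi}$, so Jensen's
inequality gives
\[
  g_2(A)\le\frac{c(A^2)}{2}\int_0^\infty t^2\sqrt{1+t/A}\;\psi(t)\,dt
  \le\frac{c(2P)}{4}\sqrt{1+\frac{2}{\sqrt{\pi P}}}\triangleq G_2(P).
\]
By \eqref{eq:bin}, the first entry of \eqref{eq:2D} exceeds $C$ by at most
$G_1(P)+G_2(P)$, where
\[
  G_1(P)=\log\left(\frac{1}{\sqrt P}+\sqrt\pi+\sqrt P\right)
  -\log\frac{8e}{\sqrt{2\pi e}}+\epsilon(2\sqrt P).
\]
On $[2,2.82]$, the function $G_1$ increases and $G_2$ decreases. We again
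evaluate at endpoints and round up, using $c(4)<1.0378$, $c(5)<1.0288$, and
$c(5.5)<1.0258$.
\[
\begin{array}{c|ccc}
  P & G_1 & G_2 & \text{sum}\\ \hline
  {[2,\,2.5]}     & -0.2572 & 0.3479 & 0.0907\\
  {[2.5,\,2.75]}  & -0.2358 & 0.3367 & 0.1009\\
  {[2.75,\,2.82]} & -0.2295 & 0.3325 & 0.1030
\end{array}
\]
All three sums are below $0.1039$.

\end{document}
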